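\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newenvironment{pf}{\par\noindent\textsc{Proof.} }{\hfill$\blacksquare$\par\medbreak}
\newcommand{\topic}[1]{\medbreak\noindent\emph{\textbf{#1:}}}
\newcommand{\Games}{\mathbf{Games}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\pto}{\nrightarrow}

\begin{document}

\title{Asynchronous Template Games\\
and the Terminal Unit of the Gray Tensor Product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Melli\`es states that asynchronous template games form a
$\ast$-autonomous bicategory with finite products, and hence a model of
multiplicative additive linear logic. We give a short and self-contained
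proof. It rests on the fact that the unit of the Gray tensor product is
terminal, from which we draw two consequences. First, the template of
strategies is a terminal bicomodule. Its monad laws are therefore automatic,
and every bicomodule between games is a strategy in exactly one way. Second,
there is at most one simulation from a given strategy into copycat. Together
with a projection argument, this yields all the axioms of a symmetric
monoidal bicategory without computing a pasting diagram. Currying is then an
exchange of two tensor factors, and products are disjoint unions.
\end{abstract}

\section{Introduction and overview}

A game semantics of concurrency has to distinguish two orders of execution of
independent moves, while recording that one is a rescheduling of the other.
Melli\`es~\cite{M21} achieves this by taking games to be 2-categories, put in
parallel by the Gray tensor product~$\boxtimes$. We recall his definitions,
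state his theorem, and explain how our proof goes.

\topic{Notation}
All 2-categories are small and strict, and all 2-functors are strict. We write
$XY$ for $X\boxtimes Y$ and $fg$ for $f\boxtimes g$. Composition of 2-functors
is always written~$\circ$, and $X$ also denotes the identity of~$X$. The unit
of $\boxtimes$ is the terminal 2-category~$\one$, and $e$ denotes any 2-functor
into~$\one$.

\topic{Comonoids and bicomodules}
A \emph{comonoid} is a 2-category $A$ with a coassociative $d:A\to AA$ having
$e$ as counit. A \emph{bicomodule} $S:A\pto B$ between comonoids is a
2-category $S$, its \emph{support}, with a coaction $c:S\to ASB$ such that
\begin{equation}\label{eq:c}
(eSe)\circ c=S,\qquad (dSd)\circ c=(AcB)\circ c .
\end{equation}
Equivalently, it has coactions $\ell:S\to AS$ and $r:S\to SB$ with
\begin{equation}\label{eq:lr}
\begin{gathered}
(eS)\circ\ell=S,\qquad (dS)\circ\ell=(A\ell)\circ\ell,\\
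(Se)\circ r=S,\qquad (Sd)\circ r=(rB)\circ r,\\
(Ar)\circ\ell=(\ell B)\circ r,
\end{gathered}
\end{equation}
the last composite being~$c$. A \emph{map} of bicomodules is a 2-functor
$\theta:S\to S'$ with $c\circ\theta=(A\theta B)\circ c$. The \emph{copycat}
$\id_A$ is $A$ with $\ell=r=d$. The composite of $S:A\pto B$ and $T:B\pto C$ is
the equalizer
\[
S;T\;=\;\Eq\big(r_ST,\ S\ell_T:ST\rightrightarrows SBT\big)\;\subseteq\;ST .
\]

\topic{The template}
For a set $L$, let $\langle L\rangle$ be the one-object 2-category whose
1-cells are the words over $L$ and whose 2-cells are the letter-preserving
bijections between the positions of two words. Assigning a word over $L'$ to
each letter of $L$ defines a 2-functor $\langle L\rangle\to\langle L'\rangle$,
which acts on 2-cells by permuting blocks. We call it a \emph{substitution}.
One has $\langle L\rangle\langle L'\rangle\cong\langle L+L'\rangle$,
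see~\S\ref{sec:gray}.

The template of games is the comonoid $\Omega_0=\langle O,P\rangle$, whose
comultiplication is the substitution
\begin{equation}\label{eq:d}
O\mapsto O_2\cdot O_1,\qquad P\mapsto P_1\cdot P_2 .
\end{equation}
Numerical indices name the tensor factor of a letter. The template of
strategies is $\Omega_1=\langle O_s,P_s,O_t,P_t\rangle$, whose coaction
$\Omega_1\to\Omega_0\Omega_1\Omega_0$ is the substitution
\begin{equation}\label{eq:coact}
\begin{aligned}
O_s&\mapsto P_1\cdot O_s, &\qquad P_s&\mapsto P_s\cdot O_1,\\
O_t&\mapsto O_3\cdot O_t, &\qquad P_t&\mapsto P_t\cdot P_3 .
\end{aligned}
\end{equation}

\begin{definition}[Games and strategies]\label{def:games}
A \emph{game} is a comonoid $A$ with a homomorphism $\lambda_A:A\to\Omega_0$.
A \emph{strategy} is a bicomodule $S:A\pto B$ between games, with a 2-functor
$\lambda_S:S\to\Omega_1$ such that
\begin{equation}\label{eq:label}
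c\circ\lambda_S=(\lambda_A\lambda_S\lambda_B)\circ c .
\end{equation}
A \emph{simulation} is a map of bicomodules $\theta:S\to S'$ such that
$\lambda_{S'}\circ\theta=\lambda_S$.
\end{definition}
\medbreak

In~\cite{M21}, composites and copycats receive their labels from a monad
structure on $\Omega_1$, made of bicomodule maps
$\Omega_1;\Omega_1\to\Omega_1$ and $\id_{\Omega_0}\to\Omega_1$.

\topic{The theorem}
A symmetric monoidal bicategory $\mathcal B$ is \emph{closed} if for all $B,C$
there are an object $B\multimap C$ and a 1-cell
$\ev:(B\multimap C)\otimes B\to C$ such that $R\mapsto(R\otimes\id_B);\ev$ is
an equivalence
\[
\mathcal B(A,B\multimap C)\longrightarrow\mathcal B(A\otimes B,C)
\]
for every $A$. In other words, $-\otimes B$ has a right biadjoint. It is
\emph{$\ast$-autonomous} if moreover there is an object $\bot$ such that, for
every $B$, the 1-cell $\partial_B:B\to(B\multimap\bot)\multimap\bot$ obtained
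by transposing the braiding followed by $\ev$ is an equivalence. Products are
meant in the bicategorical sense.

\medbreak
\begin{theorem}[Melli\`es]\label{thm:main}
Games, strategies and simulations form a symmetric monoidal bicategory
$\Games$, with tensor product given by~$\boxtimes$. It is closed and
$\ast$-autonomous, and has finite products and coproducts. It is therefore a
model of multiplicative additive linear logic (MALL).
\end{theorem}

\topic{Two uniqueness properties}
Since $\one$ is terminal, any factor of a Gray tensor product can be deleted.
Deleting factors in the equation defining a bicomodule map shows that there is
exactly one map from any bicomodule $A\pto B$ to $AB$. We shall see that
$\Omega_1$ is $\Omega_0\Omega_0$ with its letters renamed. So the labels of
strategies carry no information, and the template drops out of the proof.

The same deletion shows that there is at most one map from any bicomodule to a
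copycat. The higher coherence axioms of a symmetric monoidal bicategory compare
two maps into a copycat, up to renaming, and so they hold automatically. The
other axioms compare two maps that agree after an injective projection.

\section{Related works and synopsis}

The proof in~\cite{M21} follows the method of template games~\cite{M19}. It
forms the weak double category of bicomodules, and presents
$\Omega_1;\Omega_1$ and $\Omega_1;\Omega_1;\Omega_1$ by six and eight
generators. These serve to check that the template is an internal category in
the sense of Aguiar~\cite{Aguiar}, after which $\Games$ arises by the slice
construction of~\cite{EHL}. Tensor and negation are then obtained from two
internal functors, using a tensor product of internal categories. We need none
of these steps. We also spell out coherence, closure and products, which are
not detailed there.

The closest earlier work on the algebraic side is that of Day, McCrudden and
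Street~\cite{DMS}, see also~\cite[\S3]{Chikhladze}. For a braided monoidal
category with suitable equalizers, they consider the right autonomous monoidal
bicategory of bicomodules, in which the dual of a comonoid is its opposite. Our
composition, tensor and duality are these classical constructions, and we prove
all that we use about them. Proposition~\ref{prop:terminal} is an instance of
the universal property of cofree comodules. The resulting monad $AA$ on a
comonoid $A$ is the familiar codiscrete internal category, formally dual to
Sweedler's canonical coring~\cite{Sweedler}.

The usual route to coherence is Shulman's theorem on fibrant symmetric
monoidal double categories~\cite{Shulman}. We borrow from it the idea of
turning structural isomorphisms into 1-cells: our wires are the companions of
isomorphisms. The theorem itself is not used, since here maps into such a
companion are unique outright. One dimension lower, Walker~\cite{Walker}
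derives coherence from jointly monic projections. The two projections of a Gray
tensor product are not jointly monic, and we rely only on the injectivity of
those that delete a wire from a composite.

Our contribution is the recognition of $\Omega_1$ as a terminal object, and the
coherence argument of~\S\ref{sec:coherence}. We know of no earlier account of
asynchronous template games that uses either.

\topic{Synopsis of the paper}
We compute equalizers of Gray tensor products in~\S\ref{sec:gray}, and compose
bicomodules in~\S\ref{sec:bicomodules}. We eliminate the template
in~\S\ref{sec:template}, prove coherence in~\S\ref{sec:coherence}, and complete
the proof of Theorem~\ref{thm:main} in~\S\ref{sec:star}. The only results
quoted without proof are the two standard facts that open the next section.

\section{The Gray tensor product}\label{sec:gray}

\subsection{Cells and projections}

The first fact is the description of $\boxtimes$, see~\cite{BG}. It is a
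symmetric monoidal structure with unit $\one$ on the category of 2-categories,
and the cells of $XY$ are as follows.
\begin{itemize}
\item An object is a pair $(x,y)$ of objects.
\item A 1-cell is a path of steps $(u,y)$ and $(x,v)$, with $u$ a 1-cell of $X$
and $v$ a 1-cell of $Y$, modulo composing adjacent steps on the same side and
erasing identity steps.
\item A 2-cell between parallel 1-cells is a pair of 2-cells, one between their
images in $X$ and one between their images in~$Y$. Such pairs compose
componentwise.
\end{itemize}
A tensor product of 2-functors acts on each entry. The two rules on paths
decrease length, and are locally confluent by the axioms of a category. So every
1-cell has a unique \emph{reduced} form, an alternating path of non-identity
steps.

Two consequences can be read off. The tensor product distributes over disjoint
unions. And $\langle L\rangle\langle L'\rangle\cong\langle L+L'\rangle$, by
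cutting a word into maximal blocks over $L$ or over $L'$, and a bijection into
its two restrictions. Under this isomorphism, symmetries and tensor products of
substitutions are substitutions. Equations between their composites can thus be
checked on letters.

The second fact is Mac Lane's coherence theorem~\cite[Ch.~XI]{MacLane}: the
structural isomorphisms of a symmetric monoidal category yield exactly one
canonical natural isomorphism between any two bracketed products of the same
distinct variables and of units. We call it a \emph{rearrangement}, and omit
brackets and units from the notation. A \emph{projection} applies $e$ to some
factors, which we say are \emph{deleted}, and rearranges the others.
Projections are natural and closed under composition. Since $\one$ is terminal,
applying a 2-functor to a factor and deleting the result is the same as deleting
the factor.

\subsection{Equalizers}

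Call a 2-functor \emph{injective} if it is so on cells of each dimension. The
equalizer $\Eq(f,g)$ is the sub-2-category of cells on which $f$ and $g$ agree.

\medbreak
\begin{proposition}\label{prop:eq}
If $f,g:X\to X'$ and $h,k:Y\to Y'$ are injective, then so is $fh$, and inside
$XY$ one has
\[
\Eq(fh,gk)=\Eq(f,g)\,\Eq(h,k).
\]
\end{proposition}
\begin{pf}
Record a 1-cell of $XY$ by its source and its reduced path, and a 2-cell by its
boundary and its two components. Each cell is then a list of cells of $X$ and
of~$Y$. An injective 2-functor sends non-identity 1-cells to non-identity
1-cells. Hence $fh$ and $gk$ act on these lists entry by entry, and no reduction
takes place. So $fh$ is injective, and it agrees with $gk$ on a list exactly
when each entry lies in $\Eq(f,g)$ or in $\Eq(h,k)$, according to its side.
\end{pf}

Coactions have retractions, so they are injective. The proposition thus applies
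to every equalizer below.

\section{The calculus of bicomodules}\label{sec:bicomodules}

The tensor product $A\otimes A'$ of comonoids is $AA'$ with comultiplication
$dd$, rearranged. The tensor product $S\otimes S'$ of bicomodules is $SS'$ with
coaction $cc$, rearranged. On maps we put
$\theta\otimes\theta'=\theta\theta'$. Note that
$\id_A\otimes\id_{A'}=\id_{A\otimes A'}$. The \emph{opposite} $A^\perp$ of a
comonoid is $A$ with $d$ followed by the symmetry.

\medbreak
\begin{proposition}\label{prop:calc}
Let $S:A\pto B$, $T:B\pto C$ and $U:C\pto D$ be bicomodules, and let $S',T'$ be
another composable pair.
\begin{itemize}
\item[(a)] The 2-functors $\ell_ST$ and $Sr_T$ restrict to a bicomodule
structure on $S;T$. For maps $\theta,\varphi$, the 2-functor $\theta\varphi$
restricts to a map $\theta;\varphi$.
\item[(b)] $(S;T);U$ and $S;(T;U)$ coincide inside $STU$.
\item[(c)] The projections $\id_A;S\to S$ and $S;\id_B\to S$ are isomorphisms
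of bicomodules.
\item[(d)] The rearrangement $SS'TT'\to STS'T'$ restricts to an isomorphism of
bicomodules
\[
(S\otimes S');(T\otimes T')\cong(S;T)\otimes(S';T').
\]
\end{itemize}
\end{proposition}
\begin{pf}
(a) By Proposition~\ref{prop:eq}, $A(S;T)$ is the equalizer of $Ar_ST$ and
$AS\ell_T$. Precomposed with $\ell_ST$, these become $(\ell_SBT)\circ(r_ST)$
and $(\ell_SBT)\circ(S\ell_T)$, which agree on $S;T$. So $\ell_ST$ restricts,
and symmetrically so does $Sr_T$. The 2-functor $\theta\varphi$ restricts
because $\theta$ commutes with $r$ and $\varphi$ with~$\ell$. All the required
equations hold on $ST$, and pass to $S;T$ since $\boxtimes$ preserves
injectivity.

(b) By Proposition~\ref{prop:eq}, both consist of the cells of $STU$ that lie
in $\Eq(r_STU,S\ell_TU)$ and in $\Eq(Sr_TU,ST\ell_U)$. Both have the coactions
induced by $\ell_S$ and~$r_U$.

(c) By~\eqref{eq:lr}, $\ell$ is a bicomodule map $S\to\id_A;S$ and
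$(eS)\circ\ell$ is the identity. On $\id_A;S$ we have
\[
\ell\circ(eS)=(eAS)\circ(A\ell)=(eAS)\circ(dS),
\]
which is the identity too. The other side is symmetric.

(d) After rearrangement, the left side is the equalizer of $r_ST\,r_{S'}T'$ and
$S\ell_T\,S'\ell_{T'}$. By Proposition~\ref{prop:eq}, this is the right side.
Both have the coactions induced by $\ell_S,\ell_{S'},r_T,r_{T'}$.
\end{pf}

The isomorphisms (b), (c) and (d) are restrictions of projections, so they are
natural in bicomodule maps.

\section{The template of strategies is terminal}\label{sec:template}

\begin{proposition}\label{prop:terminal}
For comonoids $A$ and $B$, the 2-category $AB$ with coaction $dd$ is terminal
among bicomodules $A\pto B$.
\end{proposition}
\begin{pf}
A 2-functor $h:S\to AB$ is a map when
\[
(dd)\circ h=(AhB)\circ c .
\]
Deleting the two middle factors gives $h=(AeB)\circ c$. Conversely, the
equation for this $h$ is the second equation of~\eqref{eq:c} with the factor
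$S$ deleted.
\end{pf}

\begin{proposition}\label{prop:template}
The bicomodule $\Omega_1:\Omega_0\pto\Omega_0$ is terminal. Every bicomodule
between games is a strategy in exactly one way, and every bicomodule map between
strategies is a simulation.
\end{proposition}
\begin{pf}
Identify $\Omega_1$ with $\Omega_0\Omega_0$ by reading $O_s,P_s$ as the letters
$P,O$ of the first factor, and $O_t,P_t$ as the letters $O,P$ of the second.
Each line of~\eqref{eq:coact} becomes a copy of~\eqref{eq:d}. So the coaction is
$dd$, and $\Omega_1$ is terminal.

Let $S:A\pto B$ be a bicomodule between games. Since $\lambda_A$ and
$\lambda_B$ are homomorphisms, $(\lambda_AS\lambda_B)\circ c$ makes $S$ a
bicomodule $\Omega_0\pto\Omega_0$. Equation~\eqref{eq:label} says that
$\lambda_S$ is a map from this bicomodule to $\Omega_1$, so it has exactly one
solution. If $\theta:S\to S'$ is a map, then $\lambda_{S'}\circ\theta$ is a
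solution, and so equals~$\lambda_S$.
\end{pf}

In particular the maps $\Omega_1;\Omega_1\to\Omega_1$ and
$\id_{\Omega_0}\to\Omega_1$ exist, are unique, and satisfy the monad laws. By
uniqueness, they are those of~\cite{M21}, and so are the labels of composites,
copycats and tensor products of strategies. \emph{From now on, $\Games(A,B)$ is
simply the category of bicomodules $A\pto B$.}

It remains to label the comonoids $\one$, $A\otimes B$ and $A^\perp$. We use the
same three substitutions as~\cite{M21}:
\[
\one\to\Omega_0,\qquad m:\Omega_0\otimes\Omega_0\to\Omega_0,\qquad
n:\Omega_0^\perp\to\Omega_0 .
\]
The first is the empty substitution, $m$ erases indices, and $n$ exchanges $O$
and~$P$. They are homomorphisms. For $m$, this is because each letter of
$\Omega_0\otimes\Omega_0$ is comultiplied by the rule~\eqref{eq:d} for its
polarity. For $n$, it is because exchanging the indices $1$ and $2$ exchanges
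the two rules. So $\one$ is a game, as are $A\otimes B$ with the label
$m\circ(\lambda_A\lambda_B)$ and $A^\perp$ with the label $n\circ\lambda_A$.

\section{The symmetric monoidal bicategory}\label{sec:coherence}

\subsection{Wires}

Let $f:A\to B$ be an isomorphism of comonoids. A \emph{wire over $f$} is a
bicomodule $A\pto B$ isomorphic to
\[
(A,\ d,\ (Af)\circ d)\ \cong\ (B,\ (f^{-1}B)\circ d,\ d).
\]
Here we list support, left coaction and right coaction, and the isomorphism
between these two models is~$f$. Copycats are wires over identities.

\medbreak
\begin{proposition}\label{prop:wires}
Let $K$ be a wire over $f$.
\begin{itemize}
\item[(a)] The projections $R;K\to R$ and $K;S\to S$ are invertible. They are
bicomodule maps once $r_R$ is replaced by $(Rf)\circ r_R$, and $\ell_S$ by
$(f^{-1}S)\circ\ell_S$.
\item[(b)] If $K'$ is a wire over $g$, then $K\otimes K'$ is a wire over $fg$,
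and $K;K'$, when defined, is a wire over $g\circ f$.
\item[(c)] There is at most one map from any bicomodule to~$K$.
\end{itemize}
\end{proposition}
\begin{pf}
(a) This is Proposition~\ref{prop:calc}(c), using the first model of $K$ for
$R;K$ and the second for $K;S$.

(b) The tensor product of the first models is the first model over~$fg$. For
the composite, apply (a) to the wire $K'$, with $R$ the first model of~$K$.

(c) A map $\theta:S\to A$ into the first model satisfies
\[
\theta=(Ae)\circ d\circ\theta=(Ae)\circ(A\theta)\circ\ell=(Ae)\circ\ell ,
\]
and the right side does not depend on $\theta$.
\end{pf}

\subsection{The structure}

We now supply the data of a symmetric monoidal bicategory, following the
definition in~\cite[\S4]{Stay}.

\medbreak\noindent
1. \emph{Composition and tensor.} The associator and unitors of composition,
and the comparison cell of $\otimes$ for composites, are given by
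Proposition~\ref{prop:calc}(b)--(d). The comparison cell for identities is the
identity, and the unit object is~$\one$.

\medbreak\noindent
2. \emph{Transformations.} Call \emph{tensor word} a bracketed tensor product
of distinct variables and of units. The monoidal associator, the two monoidal
unitors, the braiding and their adjoint inverses each go from a tensor word $F$
to a tensor word $G$ in the same variables. Let $\kappa:F\to G$ be the
rearrangement. For bicomodules $S_i:A_i\pto B_i$ we have
\begin{equation}\label{eq:kappa}
c_{G\vec S}\circ\kappa_{\vec S}
=(\kappa_{\vec A}\,\kappa_{\vec S}\,\kappa_{\vec B})\circ c_{F\vec S},
\end{equation}
since both sides apply the coactions of the $S_i$ and then the same
rearrangement. Likewise, $\kappa_{\vec A}$ is an isomorphism of comonoids. As
component at $\vec A$ we take the first model $K_{\vec A}$ of a wire over
$\kappa_{\vec A}$. As naturality cell we take
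\begin{equation}\label{eq:nat}
F\vec S;K_{\vec B}\ \cong\ F\vec S\ \xrightarrow{\ \kappa\ }\ G\vec S\
\cong\ K_{\vec A};G\vec S ,
\end{equation}
where the outer isomorphisms come from Proposition~\ref{prop:wires}(a). This is
an isomorphism of bicomodules by~\eqref{eq:kappa}, and it is natural
in~$\vec S$.

\medbreak\noindent
3. \emph{Modifications.} These are the units and counits of the adjoint
equivalences, the pentagonator, the three 2-unitors, the two hexagonators and
the syllepsis. Each component must relate two parallel 1-cells built from
copycats and the $K_{\vec A}$ by composition and tensor. By
Proposition~\ref{prop:wires}(b) and Mac Lane's theorem, these are wires over
the same rearrangement, hence isomorphic. We take the isomorphism between them,
which is unique by Proposition~\ref{prop:wires}(c).

\subsection{The axioms}

\begin{theorem}\label{thm:smb}
These data make $\Games$ a symmetric monoidal bicategory.
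\end{theorem}
\begin{pf}
Naturality in 2-cells has already been noted. The remaining axioms are of two
kinds.

\medbreak\noindent
\emph{Axioms quantified over objects only.} These are the identity axiom of
each transformation, the triangle identities of the adjoint equivalences, and
all the equations between pastings of modifications (the associahedron, unit,
braiding, syllepsis and symmetry axioms). Each compares two parallel maps whose
target is built from wires by composition and tensor. They are equal by
Proposition~\ref{prop:wires}(b) and~(c).

\medbreak\noindent
\emph{Axioms quantified over 1-cells $S_1,\dots,S_n$.} Consider the expressions
$E$ built by composition and tensor from the variables $S_i$, each used once,
and from any number of wires. By Proposition~\ref{prop:eq}, the support of $E$
embeds in the Gray tensor product of its leaves. Deleting the wires and
rearranging gives a 2-functor
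\[
p_E:E\longrightarrow S_1\cdots S_n .
\]
Call a map $\theta:E\to E'$ between such expressions \emph{neutral} if
$p_{E'}\circ\theta=p_E$.

Neutral maps are closed under vertical composition and inverses. They are closed
under horizontal composition and tensor, because these operations are
restrictions of~$\boxtimes$. A neutral map also remains neutral when a variable
is instantiated by an expression $E''$, because the new projections are the old
ones followed by $p_{E''}$ on that factor.

All our structural 2-cells are neutral. For those of
Proposition~\ref{prop:calc} and for~\eqref{eq:nat}, this holds by construction.
For the components of modifications and the comparison cell for identities,
there are no variables, so $p_E$ has the terminal target~$\one$.

Each axiom of the second kind therefore compares two neutral maps $E\to E'$,
where $E'$ is as follows and $K$ denotes a wire.
\begin{center}
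\begin{tabular}{ll}
\hline
Axiom & Target $E'$\\
\hline
pentagon for composition & $S;(T;(U;V))$\\
triangle for composition & $S;T$\\
$\otimes$ respects associators & $(S;T;U)\otimes(S';T';U')$\\
$\otimes$ respects unitors & $S\otimes S'$\\
\eqref{eq:nat} respects composites & $K;G(\vec S;\vec T)$\\
modification axiom & $K;G\vec S$\\
\hline
\end{tabular}
\end{center}
In the first four rows, $p_{E'}$ is an inclusion followed by a rearrangement.
In the last two, it is of this form after deleting $K$, which is an isomorphism
by Proposition~\ref{prop:wires}(a); the units occurring in $G$ only contribute
factors~$\one$. In every case $p_{E'}$ is injective, so the two maps are equal.
\end{pf}

\section{The star-autonomous structure\\ and the additives}\label{sec:star}

\subsection{Currying}

Let $S:A\otimes B\pto C$, with coaction $S\to ABSC$. Exchanging the factors $B$
and $S$ gives a 2-functor $S\to ASBC$. The second equation of~\eqref{eq:c} for
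the original coaction has target $A_1B_1A_2B_2SC_1C_2$, where indices number
copies. Rearranging this target as
\[
A_1A_2\,S\,(B_2C_1)(B_1C_2)
\]
gives exactly the second equation of~\eqref{eq:c} for a bicomodule
$A\pto B^\perp\otimes C$. The counit equations correspond too. We obtain an
isomorphism of categories
\[
\Lambda:\Games(A\otimes B,C)\ \cong\ \Games(A,B^\perp\otimes C)
\]
which changes neither supports nor maps.

\medbreak
\begin{proposition}\label{prop:curry}
For $R:A'\pto A$ and $S:A\otimes B\pto C$, there is an isomorphism, natural
in~$R$,
\[
R;\Lambda S\ \cong\ \Lambda\big((R\otimes\id_B);S\big).
\]
\end{proposition}
\begin{pf}
Let $\alpha:S\to AS$ and $\beta:S\to BS$ be the projections of $\ell:S\to ABS$.
The coassociativity of $\ell$ is an equation with target $A_1B_1A_2B_2S$.
Deleting $B_1$ and $A_2$, or $A_1$ alone, or $A_1$ and $A_2$, gives respectively
\begin{align}
(A\beta)\circ\alpha&=\ell,\label{eq:1}\\
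(B\ell)\circ\beta&=(AdS)\circ\ell\quad\text{rearranged to }B_1AB_2S,\label{eq:2}\\
(B\beta)\circ\beta&=(dS)\circ\beta.\label{eq:3}
\end{align}
The support $X$ of the left side of the proposition is the equalizer of
\[
u=r_RS,\qquad v=R\alpha\quad:\quad RS\to RAS .
\]
The support $Y$ of the right side is the equalizer of
\[
u',v':RBS\to RB_1AB_2S,
\]
where $u'$ is $r_R\,d\,S$ rearranged and $v'=RB\ell$. Put
\[
j=R\beta:RS\to RBS,\qquad p=ReS:RBS\to RS,
\]
so that $p\circ j$ is the identity.

Deleting $B_1$ and $B_2$ turns $u',v'$ into $u\circ p,\,v\circ p$. Hence $p$
sends $Y$ into~$X$. Deleting $B_1$ and $A$ turns $u',v'$ into the identity and
$j\circ p$. Hence $j\circ p$ is the identity on~$Y$.

Now let $k:RAS\to RB_1AB_2S$ apply $\beta$, then $d$, and rearrange. We have
$u'\circ j=k\circ u$ by functoriality of $\boxtimes$, and $v'\circ j=k\circ v$
by \eqref{eq:1} and~\eqref{eq:2}. Hence $j$ sends $X$ into $Y$, and so restricts
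to an isomorphism $X\cong Y$.

Finally, $j$ is natural in $R$ and respects the coaction of $A'$, because it
leaves the factor $R$ untouched. It respects the coaction of $B^\perp\otimes C$
by~\eqref{eq:3} and because $\beta$ commutes with~$r_S$.
\end{pf}

\begin{theorem}\label{thm:star}
$\Games$ is closed with $B\multimap C=B^\perp\otimes C$, and is
$\ast$-autonomous with $\bot=\one$.
\end{theorem}
\begin{pf}
Put $\ev=\Lambda^{-1}(\id_{B^\perp\otimes C})$. Propositions~\ref{prop:curry}
and~\ref{prop:calc}(c) give
\[
(R\otimes\id_B);\ev\ \cong\ \Lambda^{-1}(R;\id)\ \cong\ \Lambda^{-1}R ,
\]
naturally in $R$. So $R\mapsto(R\otimes\id_B);\ev$ is an equivalence, with
pseudo-inverse~$\Lambda$.

Take $\bot=\one$. Then $B\multimap\bot=B^\perp$ and $B^{\perp\perp}=B$, and
$\partial_B\cong\Lambda(K;\ev)$, where $K$ is the wire over the symmetry
$B\otimes B^\perp\to B^\perp\otimes B$. Write $B\to B_1B_2B_3$ for the coaction
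of $\id_B$. The four bicomodules below have support $B$, using
Proposition~\ref{prop:wires}(a) for the last two. Their coactions are the
following rearrangements of that of $\id_B$:
\[
\begin{array}{cccc}
\id_{B^\perp} & \ev & K;\ev & \Lambda(K;\ev)\\[2pt]
B_3B_2B_1 & B_3B_1B_2 & B_1B_3B_2 & B_1B_2B_3 .
\end{array}
\]
Thus $\partial_B\cong\id_B$, which is an equivalence.
\end{pf}

\subsection{Products and coproducts}

\begin{proposition}\label{prop:sum}
The disjoint union $B=\coprod_iB^i$ of a set of games, with $d$ and $\lambda$
defined on each summand, is both their product and their coproduct in $\Games$.
\end{proposition}
\begin{pf}
Given $S:A\pto B$, let $S^i$ be the inverse image of $B^i$ under
$(eB)\circ r:S\to B$. Then $S=\coprod_iS^i$ and $ASB=\coprod_{j,k}AS^jB^k$.
Projecting onto the second and third factors shows that $c$ sends $S^i$ into
$AS^iB^i$. So $S^i$ is a bicomodule $A\pto B^i$. Bicomodule maps commute with
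$(eB)\circ r$, hence respect the decomposition. We obtain an equivalence
\[
\Games(A,B)\simeq\textstyle\prod_i\Games(A,B^i),\qquad S\mapsto(S^i)_i,
\]
with disjoint union as pseudo-inverse. This covers the empty family, for which
$S$ must be empty. The equivalence is composition with the 1-cells
$\pi^i=(\id_B)^i:B\pto B^i$, since
\[
S;\pi^i=(S;\id_B)^i\cong S^i
\]
naturally in $S$. So $B$ is the product. The same argument with left coactions
shows that it is the coproduct.
\end{pf}

Theorems~\ref{thm:smb} and~\ref{thm:star} and Proposition~\ref{prop:sum}
together establish Theorem~\ref{thm:main}.

\section{Conclusion and future works}

The asynchronous template puts no constraint on strategies beyond the
bicomodule laws. The proof used $\Omega_0$ only through the three homomorphisms
of~\S\ref{sec:template}. It therefore applies unchanged to any class of Gray
comonoids containing $\one$ and closed under tensor products, opposites and
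finite disjoint unions.

A template of strategies that is not terminal, such as the one enforcing
alternation in~\cite{M19}, cannot be eliminated in this way, and there the
general method keeps its role. It would be interesting to know whether the
uniqueness of maps into wires also shortens the coherence proofs required by an
exponential modality.

\end{document}
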